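\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newenvironment{proof}{\noindent{\sc Proof:\ \ }}{\hfill$\blacksquare$\bigskip}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Op}{\mathcal{O}_{\mathfrak{p}}}

\begin{document}

\title{\bf Bernstein polynomial and \\ reduction modulo $p$ for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

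\begin{abstract}
Musta\c t\u a, Takagi and Watanabe asked which roots of the Bernstein polynomial can be obtained from the $\nu$-invariants of the reductions modulo $p$. We show that for a plane branch over a number field all the roots are obtained. For an arbitrary reduced plane curve we obtain every root that is the largest in its class modulo $\Z$, and in particular every root in $[-1,0)$. This last statement fails in three variables.
\end{abstract}

\noindent {\it Keywords: Bernstein polynomial, plane curves, $\nu$-invariants, test ideals, Cartier operator.}\\
\noindent 2020 AMS Classification: 14F10, 13A35, 14H20, 32S40.

\section{Introduction}

Let $K\subset\C$ be a number field and let $f\in K[x,y]$ define a reduced singular germ of curve at the origin. The {\it Bernstein polynomial} $b_f(s)$ is the monic polynomial of least degree for which an identity
\[P(s)f^{s+1}=b_f(s)f^s\]
holds near the origin, where $P(s)$ is a differential operator depending polynomially on $s$. Its set of roots $\R_f$ contains $-1$ and lies in $\Q\cap(-2,0)$ (cf. \cite{Kashiwara} and \cite{Saito}).

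Let $\p$ be a prime of $K$, with residue field $\kappa$ of characteristic $p$, and consider the local ring $\Op=\kappa[x,y]_{(x,y)}$ with maximal ideal $\m$. A statement holds for {\it large} $\p$ if it has finitely many exceptions. Given an ideal $J\subseteq\m$ whose radical contains $f$, Musta\c t\u a, Takagi and Watanabe \cite{MTW} introduced the {\it $\nu$-invariants}
\[\nu^J_f(p^e)=\max\{r;\ f^r\notin J^{[p^e]}\},\]
where $J^{[p^e]}$ is generated by the $p^e$-th powers of the elements of $J$. They proved that, for large $\p$,
\begin{equation}\label{congr}
b_f(\nu^J_f(p^e))\equiv 0 \pmod p.
\end{equation}
Since $\nu_f^J(p^e)=\nu_f^{J^{[p^{e-1}]}}(p)$, all the $\nu$-invariants already occur with $e=1$.

We say that a rational number is {\it recovered} if, for infinitely many $\p$, it is congruent modulo $p$ to a $\nu$-invariant. By (\ref{congr}), a recovered number belongs to $\R_f$. For example, if $f=x^2+y^3$ then $\nu^{\m}_f(p)$ equals $\frac{5p-5}{6}$ or $\frac{5p-7}{6}$, according to the class of $p$ modulo $3$, and this gives the roots $-\frac56$ and $-\frac76$. The introduction of \cite{MTW} raises the question of which roots can be obtained from the $\nu$-invariants.

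Budur, Musta\c t\u a and Saito \cite{BMS} proved that all the roots are obtained for monomial ideals. Several hypersurfaces are treated one by one in \cite{MTW}, among them a quadric with a root that is not recovered (see also \cite[Section 11]{AJN}). The congruence (\ref{congr}) led to a Bernstein theory in a fixed positive characteristic (e.g. \cite{Mustata}, \cite{Bitoun}), and explicit results are available for weighted homogeneous polynomials (e.g. \cite{HNWZ}, \cite{TXZ}). For plane curves, $\R_f$ varies inside a topological class and the roots in $(-1,0)$ need not come from jumping numbers. To our knowledge, the question had no general answer even for branches.

In this paper we answer it for all plane branches, and for all the roots in $[-1,0)$ of any reduced plane curve.

More precisely, suppose that $-\alpha\in\R_f$ and $1-\alpha\notin\R_f$. We show (see Theorem \ref{TheoremA}) that there is a rational number $0<\lambda\leq 1$ such that the multiplier ideal $J=\J(f^\lambda)$ satisfies
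\[\nu^J_f(p)=\lambda p-\alpha\quad\mbox{for infinitely many }\p.\]
If $f$ defines a branch, with any number of Puiseux pairs, we determine all the $\nu$-invariants for large $\p$ (see Proposition \ref{formula}). We deduce (see Theorem \ref{TheoremB}) that every root of $b_f$ is recovered at all the large primes of one of the progressions $p\equiv\pm1 \pmod N$, where $N$ is given by the resolution of $f$. One large prime from each progression determines the $b$-exponents of $f$ with their multiplicities. The ideal $J$ is again a fixed multiplier ideal, unless $-\alpha$ and $1-\alpha$ are both roots, in which case the ideal that we use may depend on $\p$.

For reducible curves we do not decide the remaining case, in which $-\alpha$ and $1-\alpha$ are both roots. Already for four lines, it is equivalent to the existence of infinitely many supersingular primes for an elliptic curve (see Example \ref{lines}). In three variables a root in $(-1,0)$ may fail to be recovered (see Example \ref{surface}).

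The proofs use the expansion of the periods of a $2$-form along the exceptional divisors. This technique is due to Varchenko \cite{Varchenko}, and the higher order terms of the expansion are central in Blanco's proof of Yano's conjecture \cite{Blanco}. The use of the Cartier operator on a resolution to compare test ideals with multiplier ideals appears in the work of Musta\c t\u a and Srinivas \cite{MS}. Our main observation (see Proposition \ref{cartier}) is that the Cartier operator turns the higher order terms into leading terms. A theorem of Andr\'e \cite{Andre} then guarantees that the term responsible for a root survives modulo infinitely many primes.

\section{Brieskorn lattices and differentials on the resolution}

In this section we describe $\R_f$ by means of differentials on certain cyclic covers of the exceptional divisors. A finite extension of $K$ changes neither $\R_f$ nor the set of $\nu$-invariants, so we enlarge $K$ whenever it is convenient.

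Let $F$ be the Milnor fibre of $f$. If $\omega$ is a germ of holomorphic $2$-form and $\gamma(t)\subset\{f=t\}$ is the family of cycles determined by $\gamma\in H_1(F)$, there is an expansion
\begin{equation}\label{periods}
\int_{\gamma(t)}\frac{\omega}{df}=\sum_{\alpha\in\Q_{>0}}\ \sum_{j=0,1}\langle c_{\alpha,j}(\omega),\gamma\rangle\, t^{\alpha-1}(\log t)^j,
\end{equation}
with $c_{\alpha,j}(\omega)\in H^1(F,\C)$. We denote by $G_\alpha$ the span of the classes $c_{\alpha,j}(\omega)$, for all $\omega$ and $j$, and we put $G_\alpha=0$ if $\alpha\leq0$. The space $G_\alpha$ lies in a generalized eigenspace $H_\alpha$ of the monodromy, and $H^1(F,\C)=\bigoplus_{\alpha\in\Q/\Z}H_\alpha$. Multiplication of $\omega$ by $f$ shows that $G_{\alpha-1}\subseteq G_\alpha$. We set
\[m(\alpha):=\dim G_\alpha-\dim G_{\alpha-1}.\]

The sections $\omega/df$ form the Brieskorn lattice $H''$. According to Malgrange \cite{Malgrange}, the polynomial $b_f(s)/(s+1)$ is the minimal polynomial of $-\partial_tt$ on $\widetilde{H''}/t\widetilde{H''}$, where $\widetilde{H''}=\sum_k(\partial_tt)^kH''$. Being a lattice stable under $\partial_tt$, the module $\widetilde{H''}$ contains the homogeneous parts of its elements. Its part of eigenvalue $\alpha$ is identified with $G_\alpha$, and $G_\alpha=H_\alpha$ for $\alpha\gg0$ (cf. \cite{Varchenko}). Thus $m(\alpha)$ is the multiplicity of $\alpha$ as a {\it $b$-exponent}, that is, as an eigenvalue of $\partial_tt$ on $\widetilde{H''}/t\widetilde{H''}$. As $\R_f\subset(-2,0)$, we get
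\begin{equation}\label{malgrange}
\R_f=\{-1\}\cup\{-\alpha;\ m(\alpha)>0\}\qquad\mbox{and}\qquad G_\alpha=H_\alpha\ \mbox{ for }\ \alpha>1.
\end{equation}

Now consider the embedded resolution obtained by blowing up the origin and then the points at which the total transform does not have normal crossings. For an exceptional component $E$, let $N_E$ be the order of $f$ along $E$. We call {\it special} the points at which $E$ meets the rest of the total transform. Let $N$ be the least common multiple of the $N_E$. By the monodromy theorem, $\R_f\subset\frac1N\Z$.

In a chart $(u,z)$ of the blowup that creates $E=\{u=0\}$, we have $x,y\in uK[u,z]$ and $f=u^{N_E}(\varphi_E(z)+u\psi)$, with $0\neq\varphi_E\in K[z]$ and $\psi\in K[u,z]$. Replacing $u$ by $u(1+u\psi/\varphi_E)^{1/N_E}$, we obtain
\begin{equation}\label{coord}
f=\varphi_E(z)u^{N_E}\qquad\mbox{and}\qquad x,y\in uA[z,\varphi_E^{-1}][[u]].
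\end{equation}
Here $A$ is the ring of integers of $K$ with one suitable multiple of $N$ inverted, which suffices because the binomial series has coefficients in $\Z[1/N]$. These series converge for small $u$, uniformly for $z$ in a compact subset of $\{\varphi_E\neq0\}$.

Let $D'_E$ be the smooth affine curve $\{w^{N_E}=\varphi_E(z),\ w\neq0\}$ and let $D_E$ be its smooth compactification. It is a cyclic cover of $E$, possibly disconnected, which is unramified outside the special points. We put
\[D'=\coprod_E D'_E\qquad\mbox{and}\qquad D=\coprod_E D_E,\]
and we assume that the components of $D$, the points of $D\setminus D'$ and the $N$-th roots of unity are defined over $K$. An $N$-th root of unity $\zeta$ acts on $D_E$ by $w\mapsto\zeta^{N/N_E}w$. For $\alpha\in\frac1N\Z$, we say that a form or a cohomology class has {\it type} $\alpha$ if every $\zeta$ multiplies it by $\zeta^{-\alpha N}$. The part of type $\alpha$ of a space is indicated by a subscript.

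In the coordinates (\ref{coord}), a $2$-form is written as $\omega=\sum_{k\geq1}g_k(z)u^k\frac{du}{u}\wedge dz$. For $\alpha\in\frac1N\Z$ we define a regular $1$-form $\eta_\alpha(\omega)$ of type $\alpha$ on $D'$ by
\begin{equation}\label{eta}
\eta_\alpha(\omega)|_{D'_E}:=\left\{\begin{array}{ll} g_k(z)\,w^{-k}\,dz & \mbox{if } k=\alpha N_E \mbox{ is a positive integer,}\\ 0 & \mbox{otherwise.}\end{array}\right.
\end{equation}

\begin{remark}\label{finite}
Let $\mathcal{P}$ be the space of the forms $h\,dx\wedge dy$ with $h\in K[x,y]$ of degree less than $2N$. Since $u$ divides $x$ and $y$, for $\alpha\leq2$ the form $\eta_\alpha(\omega)$ depends only on the terms of $\omega$ of degree less than $2N$.

Moreover, let $\lambda\in\frac1N\Z$ with $0\leq\lambda<1$. For $\lambda\leq c<\lambda+\frac1N$, the multiplier ideal $\J(f^c)$ at the origin is, by its definition,
\[\J_\lambda:=\{h;\ \eta_\beta(h\,dx\wedge dy)=0\ \mbox{ for every }\ \beta\leq\lambda\}.\]
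\end{remark}

For $\alpha\leq2$, we denote by $W_\alpha\subset H^1_{dR}(D'/K)$ the space of the classes of the forms $\eta_\alpha(\omega)$ with $\omega\in\mathcal{P}$.

Given a cycle $\gamma$ in $D'_E$ and a small $t>0$, the formula $u=t^{1/N_E}w^{-1}$ carries $\gamma$ to a cycle $\gamma(t)$ in $\{f=t\}$. This defines a map $\iota:H_1(D')\to H_1(F)$. Let $\rho:H^1(F,\C)\to H^1(D',\C)$ be its transpose, multiplied by $N_E$ on the summand $H^1(D'_E,\C)$.

\begin{lemma}\label{restriction}
For $\alpha\leq2$ we have $\rho(G_\alpha)=W_\alpha\otimes_K\C$.
\end{lemma}

\begin{proof}
By (\ref{coord}) we have $df\wedge dz=N_Ef\frac{du}{u}\wedge dz$. Hence, for a cycle $\gamma$ in $D'_E$,
\[\int_{\gamma(t)}\frac{\omega}{df}=\frac{1}{N_Et}\sum_k\int_{\gamma(t)}g_k(z)u^k\,dz=\frac1{N_E}\sum_\alpha t^{\alpha-1}\int_\gamma\eta_\alpha(\omega).\]
Comparison with (\ref{periods}) gives $\rho(c_{\alpha,0}(\omega))=[\eta_\alpha(\omega)]$ and $\rho(c_{\alpha,1}(\omega))=0$. We conclude by Remark \ref{finite}.
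\end{proof}

To control the kernel of $\rho$, we recall the decomposition of the Milnor fibre (cf. \cite{ACampo} or \cite[Chapters 9 and 10]{Wall}). Remove from each $D_E$ small discs around the points lying over the special points. Then $F$ is obtained by gluing these pieces along the circles that lie over the intersections of two exceptional components, and $\iota$ is induced by the inclusion of the pieces. The monodromy preserves this decomposition, and its $N$-th power acts on $H_1(F)$ as a product of positive powers of the Dehn twists about all the gluing circles.

\begin{lemma}\label{topology} $ $
\begin{enumerate}
\item If $\rho$ is not injective on $H_\alpha$, then some class in $\rho(H_\alpha)$ has a nonzero residue at a point of $D\setminus D'$.
\item If $f$ defines a branch, then $\rho$ is an isomorphism onto $H^1(D,\C)\subset H^1(D',\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
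Let $\Delta$ be the graph whose vertices are the connected components of the pieces and whose edges are the gluing circles. Let $Q\subset H_1(F,\Q)$ be the span of these circles. By the Mayer--Vietoris sequence, the cokernel of $\iota$ is $H_1(\Delta)$. The intersection number of a cycle with a gluing circle is the coefficient of the corresponding edge, so we have an equivariant injection $H_1(\Delta,\Q)\hookrightarrow Q^*$.

Under the hypothesis of item 1, the eigenvalue of $H_\alpha$ occurs in $\ker\rho=H_1(\Delta,\C)^*$. The eigenvalues on $H_1(\Delta,\Q)$ are roots of unity and form a set stable under conjugation, so this eigenvalue also occurs in $Q^*\otimes\C$, which is a quotient of $H^1(F,\C)$. Thus some class in $H_\alpha$ does not vanish on a gluing circle, that is, on a small loop around a point of $D\setminus D'$.

If $f$ defines a branch, the monodromy $T$ of $H_1(F)$ has finite order (see \cite{Le}), so $T^N=1$. We have $T^Na-a=\pm\sum_cn_c\langle a,c\rangle c$, where $c$ runs over the gluing circles and $n_c>0$. Intersecting with $a$, we get $\langle a,c\rangle=0$ for all $a$ and $c$. As $\partial F$ is connected, it is homologous to zero and the intersection form of $F$ is nondegenerate. Hence $Q=0$ and $H_1(\Delta)=0$, and $\iota$ factors through a surjection $H_1(D)\to H_1(F)$. This map preserves the intersection form, which is nondegenerate on $H_1(D)$, so it is an isomorphism.
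\end{proof}

\section{Reduction modulo $p$ and the Cartier operator}

From now on $\p$ is large, and in particular $p>2N$. We keep the same names for the reductions of $f$, $D$, $D'$ and $\J_\lambda$. The series (\ref{coord}) can be reduced modulo $\p$, so (\ref{eta}) defines $\eta_\alpha(\omega)$ for every $\omega\in\Omega^2_\p:=\Op\,dx\wedge dy$.

\begin{remark}\label{reduction}
The rank, the kernel and the image of a matrix over $K$ commute with reduction modulo large primes. This applies to the finitely many maps $\eta_\alpha|_{\mathcal{P}}$ with $0<\alpha\leq2$. In particular, the description of $\J_\lambda$ in Remark \ref{finite} remains valid in $\Op$. Also, if $W_\alpha=0$, then $\eta_\alpha(\omega)$ is exact for every $\omega\in\Omega^2_\p$, as one sees by reducing primitives of the images of a basis of $\mathcal{P}$.
\end{remark}

We denote by $\Car$ the Cartier operator on the forms of top degree (cf. \cite[Section 7]{Katz}). It is additive, it satisfies $\Car(h^p\omega)=h\,\Car(\omega)$, and it does not depend on the coordinates. On a smooth affine curve its kernel consists of the exact forms, and $(\mathrm{Res}\,\Car(\eta))^p=\mathrm{Res}\,\eta$ at every point of the compactification. For $r\geq0$, we define the ideal $I_r\subseteq\Op$ by
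\[I_r\,\Omega^2_\p=\Car(f^r\Omega^2_\p).\]
It is the smallest ideal $J$ with $f^r\in J^{[p]}$. Therefore
\begin{equation}\label{nu}
\nu^J_f(p)=\max\{r;\ I_r\not\subseteq J\},
\end{equation}
and $r$ is a $\nu$-invariant if and only if $I_r\neq I_{r+1}$. Since $I_{r+p}=fI_r$, this condition depends only on $r$ modulo $p$.

We will use two facts about test ideals, valid in any number of variables. First, $I_r$ is the test ideal $\tau(f^{r/p})$ (see \cite[Lemma 2.1]{BlMS}). Second, according to Hara and Yoshida \cite[Theorem 6.8]{HY}, for each fixed rational $c>0$ we have
\begin{equation}\label{HY}
\tau(f^c)=\J(f^c)\,\Op\quad\mbox{for large }\p.
\end{equation}

\begin{proposition}\label{cartier}
For all $\omega\in\Omega^2_\p$, $r\geq0$ and $\beta\in\frac1N\Z$, we have
\[\eta_\beta\big(\Car(f^r\omega)\big)=\Car\big(\eta_{p\beta-r}(\omega)\big).\]
\end{proposition}

\begin{proof}
Fix $E$. As $p$ is prime to $N$, the number $l=\beta N_E$ is an integer if and only if $k=(p\beta-r)N_E$ is. If they are not integers, both sides vanish on $D'_E$, so we suppose that they are.

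Both $(x,y)$ and $(u,z)$ are $p$-bases of the field $\kappa(z)((u))$, so we may compute $\Car$ in the coordinates $(u,z)$. There it sends $u^jg(z)\frac{du}{u}\wedge dz$ to $u^{j/p}\frac{du}{u}\wedge\Car(g\,dz)$ if $p$ divides $j$, and to zero otherwise. Putting $g_j=0$ for $j\leq0$, we have
\[f^r\omega=\sum_jg_j\,\varphi_E^r\,u^{j+rN_E}\,\frac{du}{u}\wedge dz.\]
Since $pl=k+rN_E$, the coefficient of $u^l\frac{du}{u}$ in $\Car(f^r\omega)$ is $\Car(g_k\varphi_E^r\,dz)$. Hence, on $D'_E$,
\[\eta_\beta\big(\Car(f^r\omega)\big)=w^{-l}\,\Car(g_kw^{rN_E}dz)=\Car(g_kw^{rN_E-pl}dz)=\Car(g_kw^{-k}dz).\]
\end{proof}

This identity describes the test ideals lying between two consecutive multiplier ideals.

\begin{proposition}\label{structure}
The following holds for large $\p$. Let $\lambda\in\frac1N\Z$ with $0<\lambda<1$, and let $-1<\alpha<2$ be such that $r=\lambda p-\alpha$ is an integer. Then $\J_\lambda\subseteq I_r\subseteq\J_{\lambda-1/N}$, and the map $h\mapsto\eta_\lambda(h\,dx\wedge dy)$ induces a $\kappa$-linear isomorphism
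\[I_r/\J_\lambda\ \simeq\ \Car\big(\eta_\alpha(\Omega^2_\p)\big).\]
\end{proposition}

\begin{proof}
Put $c=\lambda+\frac1{2N}$. We have $0<r/p<c$, so (\ref{HY}) gives
\[\J_\lambda=\tau(f^c)\subseteq\tau(f^{r/p})=I_r.\]
If $\beta\leq\lambda-\frac1N$, then $p\beta-r\leq\alpha-\frac pN<0$. By Proposition \ref{cartier}, such an $\eta_\beta$ vanishes on $I_r\Omega^2_\p$. Thus $I_r\subseteq\J_{\lambda-1/N}$, and the kernel of the given map on $I_r$ is $\J_\lambda$. Its image is given by Proposition \ref{cartier} with $\beta=\lambda$.
\end{proof}

For a reducible curve, $\rho$ may have a kernel. The next lemma shows that this does not hide the largest root of a class modulo $\Z$.

\begin{lemma}\label{nonexact}
If $-\alpha\in\R_f\setminus\{-1\}$ and $1-\alpha\notin\R_f$, then $W_{\alpha-1}=0$ and $W_\alpha\neq0$.
\end{lemma}

\begin{proof}
Since $\alpha<2$, it follows from (\ref{malgrange}) that $G_{\alpha-1}=G_{\alpha-2}=0$ and $G_\alpha\neq0$. By Lemma \ref{restriction} we get $W_{\alpha-1}=0$, and also $W_\alpha\neq0$ if $\rho$ is injective on $H_\alpha$.

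Suppose that $\rho$ is not injective on $H_\alpha$, and let $\alpha_0\in(0,1)$ be the fractional part of $\alpha$. We have $G_{\alpha_0+1}=H_\alpha$. By Lemmas \ref{restriction} and \ref{topology}, there is $\omega\in\mathcal{P}$ such that $\eta_{\alpha_0+1}(\omega)$ has a nonzero residue. Take a large $\p$ with $p\equiv1\pmod N$, so that this residue remains nonzero, and put $r=\alpha_0(p-1)-1$. By Proposition \ref{cartier}, the form
\[\eta_{\alpha_0}\big(\Car(f^r\omega)\big)=\Car\big(\eta_{\alpha_0+1}(\omega)\big)\]
has a nonzero residue, so it is not exact. Remark \ref{reduction} gives $W_{\alpha_0}\neq0$. As $W_{\alpha-1}=0$, we cannot have $\alpha=\alpha_0+1$. Hence $\alpha=\alpha_0$ and $W_\alpha\neq0$.
\end{proof}

The arithmetic ingredient is the following result, which was conjectured by Ogus.

\begin{theorem}[Andr\'e \cite{Andre}; see also {\cite[Section 2]{CL}}]\label{andre}
Let $\eta$ be a regular $1$-form on a smooth algebraic variety over a number field. If $\eta$ is exact modulo $\p$ for all but finitely many $\p$, then $\eta$ is exact.
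\end{theorem}

We can now prove our first main result.

\begin{theorem}\label{TheoremA}
Let $f\in K[x,y]$ define a reduced germ of plane curve, and let $-\alpha\in\R_f$ with $1-\alpha\notin\R_f$. There is a rational number $0<\lambda\leq1$ such that $J=\J(f^\lambda)$ satisfies
\[\nu^J_f(p)=\lambda p-\alpha\]
for infinitely many $\p$. In particular, every root of $b_f$ in $[-1,0)$ is recovered, by an ideal that does not depend on $\p$.
\end{theorem}

\begin{proof}
If $\alpha=1$, we take $\lambda=1$. Then $J=(f)$ and $\nu^J_f(p)=p-1$.

Let $\alpha\neq1$. By Lemma \ref{nonexact}, there is $\omega\in\mathcal{P}$ such that $\eta_\alpha(\omega)$ is not exact on some component of $D'$. By Theorem \ref{andre}, we have $\Car(\eta_\alpha(\omega))\neq0$ for infinitely many $\p$, and we keep infinitely many of them for which $p$ has the same class modulo $N$. Let $\lambda\in\frac1N\Z\cap(0,1)$ be defined by $\lambda p\equiv\alpha\pmod\Z$. It does not depend on $\p$, and $r=\lambda p-\alpha$ is an integer.

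Proposition \ref{structure} gives $I_r\not\subseteq\J_\lambda$. On the other hand $W_{\alpha-1}=0$, so $\Car(\eta_{\alpha-1}(\Omega^2_\p))=0$ by Remark \ref{reduction}. Applying Proposition \ref{structure} to $\alpha-1$, we get $I_{r+1}=\J_\lambda$. By (\ref{nu}), we conclude that $\nu_f^{\J_\lambda}(p)=r$.

Finally, $\J(f^\lambda)$ is defined over the original field $K$, and $\nu^J_f(p)$ does not change when $\kappa$ is extended. So the conclusion also holds for the original field.
\end{proof}

\section{The $\nu$-invariants of plane branches}

In this section $f$ defines a branch. By Lemma \ref{topology}, the map $\rho$ identifies $H_\alpha$ with $H^1(D,\C)_\alpha$. Writing $H^1$ for the de Rham cohomology over $K$, we obtain from (\ref{malgrange}) and Lemma \ref{restriction} that
\begin{equation}\label{branch}
W_{\alpha-1}\subseteq W_\alpha\subseteq H^1(D)_\alpha=\bigoplus_EH^1(D_E)_\alpha,\qquad m(\alpha)=\dim W_\alpha-\dim W_{\alpha-1},
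\end{equation}
and that $W_\alpha=H^1(D)_\alpha$ for $\alpha>1$.

Each $E$ has at most three special points. The part of type $\alpha$ of the cover $D_E\to E$, when nonzero, is a local system of rank one on the complement of these points. If this local system is trivial, then $H^1(D_E)_\alpha\simeq H^1(\mathbb{P}^1)=0$. Otherwise $H^1(D_E)_\alpha$ embeds in its first cohomology group, which has dimension at most one by the Euler characteristic. In all cases,
\begin{equation}\label{rankone}
\dim H^1(D_E)_\alpha\leq1.
\end{equation}

We define
\[S(\alpha):=\{E;\ H^0(D_E,\Omega^1)_\alpha\neq0\}.\]
By (\ref{rankone}) and the Hodge decomposition, the set of the $E$ with $H^1(D_E)_\alpha\neq0$ is the disjoint union of $S(\alpha)$ and $S(-\alpha)$. For $\lambda\in\frac1N\Z$, let $\mathrm{pr}_\lambda$ be the projection of $H^1(D)_\alpha$ onto the sum of the $H^1(D_E)_\alpha$ with $E\in S(\lambda)$. Then $\mathrm{pr}_\alpha+\mathrm{pr}_{-\alpha}$ is the identity of $H^1(D)_\alpha$, and the image of $\mathrm{pr}_\alpha$ is $H^0(D,\Omega^1)_\alpha$.

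Consider the set $\mathcal{A}=\{\alpha\in\frac1N\Z;\ 0<\alpha<2,\ \alpha\neq1\}$. Given $\alpha\in\mathcal{A}$ and $\p$, there is a unique $\lambda\in\frac1N\Z\cap(0,1)$ such that $r=\lambda p-\alpha$ is an integer, and we put
\[\ell_\p(\alpha):=\dim_\kappa I_r/I_{r+1}.\]
By (\ref{congr}), for large $\p$ the $\nu$-invariants smaller than $p-1$ are exactly the integers $\lambda p-\alpha$ with $\alpha\in\mathcal{A}$ and $\ell_\p(\alpha)>0$. So they are all determined by the following formula.

\begin{proposition}\label{formula}
For large $\p$ and every $\alpha\in\mathcal{A}$, with $\lambda$ as above,
\[\ell_\p(\alpha)=\dim\mathrm{pr}_\lambda(W_\alpha)-\dim\mathrm{pr}_\lambda(W_{\alpha-1}).\]
In particular, $\ell_\p(\alpha)$ depends only on $\alpha$ and on the class of $p$ modulo $N$.
\end{proposition}

\begin{proof}
For each $E$, choose a regular form $\theta_E$ of type $\alpha$ on $D'_E$ whose class generates $H^1(D_E)_\alpha$, with $\theta_E=0$ if this space is zero.

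For large $\p$ the curve $D_E$ has good reduction, and the parts of each type of $H^1_{dR}(D_E)$ and of $H^0(D_E,\Omega^1)$ commute with reduction. In characteristic $p$, the Cartier operator defines a map
\[H^1_{dR}(D_E)\longrightarrow H^0(D_E,\Omega^1/d\mathcal{O})\simeq H^0(D_E,\Omega^1).\]
It is surjective, because its cokernel embeds in $H^2(D_E,\ker d)=0$. It sends type $p\beta$ to type $\beta$ for every $\beta$, so it maps the part of type $\alpha$ onto the part of type $\lambda$. That is,
\begin{equation}\label{onto}
\kappa\cdot\Car(\theta_E)=H^0(D_E,\Omega^1)_\lambda,
\end{equation}
and $\Car(\theta_E)\neq0$ if and only if $E\in S(\lambda)$.

Let $\beta$ be $\alpha$ or $\alpha-1$. By (\ref{branch}), there are linear forms $a_E:\mathcal{P}\to K$, with $a_E=0$ if $\theta_E=0$, such that $\eta_\beta(\omega)-\sum_Ea_E(\omega)\theta_E$ is exact for every $\omega\in\mathcal{P}$. This persists modulo large primes, so
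\[\Car(\eta_\beta(\omega))=\sum_{E\in S(\lambda)}a_E(\omega)^{1/p}\,\Car(\theta_E).\]
The forms $\Car(\theta_E)$ in this sum are linearly independent, as they live on different components of $D$. Hence the dimension of $\Car(\eta_\beta(\Omega^2_\p))$ is the rank of $(a_E)_{E\in S(\lambda)}$ modulo $\p$, which for large $\p$ is $\dim\mathrm{pr}_\lambda(W_\beta)$. By Proposition \ref{structure}, it equals $\dim I_r/\J_\lambda$ for $\beta=\alpha$ and $\dim I_{r+1}/\J_\lambda$ for $\beta=\alpha-1$.
\end{proof}

The next lemma is contained in Varchenko's description of the Hodge filtration (cf. \cite{Varchenko}). It also follows quickly from the above computation.

\begin{lemma}\label{hodge}
For every $\alpha\in\mathcal{A}$ we have $H^0(D,\Omega^1)_\alpha\subseteq W_\alpha$.
\end{lemma}

\begin{proof}
For $\alpha>1$ there is nothing to prove, so let $\alpha<1$. Take a large $\p$ with $p\equiv1\pmod N$ and put $r=\alpha p-(\alpha+1)$. Since $W_{\alpha+1}=H^1(D)_\alpha$, the previous proof and (\ref{onto}) give $\Car(\eta_{\alpha+1}(\Omega^2_\p))=H^0(D,\Omega^1)_\alpha$ modulo $\p$. By Proposition \ref{cartier}, this space is $\eta_\alpha(I_r\Omega^2_\p)$. Thus the inclusion $H^0(D,\Omega^1)_\alpha\subseteq\eta_\alpha(\mathcal{P})$ holds modulo infinitely many primes. Both are fixed spaces of finite dimension, so it holds over $K$.
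\end{proof}

Combining these two results, we get our second main theorem.

\begin{theorem}\label{TheoremB}
Let $f\in K[x,y]$ define a plane branch. Let $\p$ and $\q$ be large primes whose residue characteristics are congruent to $1$ and to $-1$ modulo $N$, respectively. Then
\[m(\alpha)=\ell_\p(\alpha)+\ell_\q(\alpha)\qquad\mbox{for every }\alpha\in\mathcal{A}.\]
Consequently, every root of $b_f$ is recovered. More precisely, if $-\alpha\in\R_f\setminus\{-1\}$, there are $\epsilon\in\{1,-1\}$ and $\lambda\in(0,1)$, with $\lambda\equiv\epsilon\alpha\pmod\Z$, such that $\lambda p-\alpha$ is a $\nu$-invariant at every large prime with $p\equiv\epsilon\pmod N$.

If $1-\alpha\notin\R_f$, this $\nu$-invariant is $\nu^J_f(p)$ with $J=\J(f^\lambda)$. This applies to all the roots when the monodromy has simple eigenvalues, for instance when $f$ has one Puiseux pair.
\end{theorem}

\begin{proof}
Let $\beta$ be $\alpha$ or $\alpha-1$. If $\beta>0$, then $W_\beta$ contains the image of $\mathrm{pr}_\alpha$, by Lemma \ref{hodge}. If $\beta<0$, then $W_\beta=0$. In both cases
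\[W_\beta=\mathrm{pr}_\alpha(W_\beta)\oplus\mathrm{pr}_{-\alpha}(W_\beta).\]
The number $\lambda$ attached to $\alpha$ is congruent modulo $\Z$ to $\alpha$ at the prime $\p$, and to $-\alpha$ at the prime $\q$. So Proposition \ref{formula} and (\ref{branch}) give
\[\ell_\p(\alpha)+\ell_\q(\alpha)=\dim W_\alpha-\dim W_{\alpha-1}=m(\alpha).\]

If $-\alpha\in\R_f\setminus\{-1\}$, then $m(\alpha)>0$, so one of the two summands is positive. By Proposition \ref{formula}, it is positive at all the large primes of the corresponding progression. There $I_r\neq I_{r+1}$ for $r=\lambda p-\alpha$, that is, $r=\nu^J_f(p)$ with $J=I_{r+1}$. If $1-\alpha\notin\R_f$, then $W_{\alpha-1}=0$, and $I_{r+1}=\J_\lambda$ by Proposition \ref{structure}. If the eigenvalues are simple, (\ref{malgrange}) shows that there is at most one root in each class modulo $\Z$. The root $-1$ is given by $\nu^{(f)}_f(p)=p-1$.
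\end{proof}

The progression $p\equiv-1$ carries the analytic information. To make this explicit, suppose that the value semigroup of the branch is $\Gamma=\langle v_0,v_1\rangle$. Let $\Lambda$ be the set of the orders, increased by one, of the nonzero pullbacks of holomorphic $1$-forms to the normalization.

\begin{corollary}\label{values}
Let $\delta\in\Lambda\setminus\Gamma$, $\alpha=\frac{\delta}{v_0v_1}$ and $J=\J(f^{1-\alpha})$. Then $\nu^J_f(p)=(1-\alpha)p-\alpha$ at every large prime with $p\equiv-1\pmod N$.
\end{corollary}

\begin{proof}
We have $\alpha<1$, and $-\alpha\in\R_f$ by a theorem of Guimar\~aes and Hernandes \cite[Theorem 4.1]{GH}. The jumping numbers of $f$ in $(0,1)$ have the form $\frac{i}{v_0}+\frac{j}{v_1}$ with $i,j\geq1$ (cf. \cite{Howald}). As $\delta\notin\Gamma$, the number $\alpha$ is not one of them, that is, $\J_{\alpha-1/N}=\J_\alpha$. By Proposition \ref{structure}, we get $\ell_\p(\alpha)=0$ for $p\equiv1\pmod N$. Hence $\epsilon=-1$ in Theorem \ref{TheoremB}.
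\end{proof}

\section{Recovered {\it versus} non-recovered roots}

We first illustrate the above results with a root that is not determined by the topological type. Then we show that the hypotheses of Theorems \ref{TheoremA} and \ref{TheoremB} cannot simply be dropped.

\begin{example}\label{67}\rm
Let $g=x^7+y^6+x^5y^2$, and give $x$ and $y$ the weights $6$ and $7$. The ideal $J=\J(g^{9/14})$ is generated by the monomials of weight greater than $14$, so a monomial outside $J^{[p]}$ has weight at most $27p-13$. Take $p\equiv-1\pmod{14}$ and $r=\frac{9p-5}{14}$. All the terms of $g^{r+1}$ have weight at least $27p+27$, so $g^{r+1}\in J^{[p]}$. On the other hand, the monomial $x^{p-1}y^{3p-1}\notin J^{[p]}$ arises in $g^r$ only as
\[(x^7)^{\frac{p-6}{7}}\,(y^6)^{\frac{p-1}{2}}\,(x^5y^2),\]
and its multinomial coefficient is nonzero because $r<p$. Thus $\nu^J_g(p)=\frac{9}{14}p-\frac5{14}$ and $-\frac5{14}\in\R_g$. This number is not a root for the equisingular branch $x^7+y^6$.
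\end{example}

\begin{example}\label{lines}\rm
Let $f$ be a binary quartic form without repeated factors, so that
\[\textstyle\R_f=\{-\frac12,-\frac34,-1,-\frac54,-\frac32\}.\]
Theorem \ref{TheoremA} applies to all these roots except $-\frac32$. Let $Y$ be the Jacobian of the genus one curve $w^2=f(z,1)$. We claim that, for large $\p$, the number $-\frac32$ is congruent to a $\nu$-invariant if and only if $Y$ is supersingular at $\p$. The computation is the usual one for cones over elliptic curves (cf. \cite{MTW}).

The form $f^{(p-1)/2}$ has degree $2p-2$. So it lies outside $\m^{[p]}$ exactly when its coefficient of $(xy)^{p-1}$, which is the Hasse invariant, is nonzero. At an ordinary prime we get $I_{(p-3)/2}=I_{(p-1)/2}=\Op$, and $\frac{p-3}{2}$ is not a $\nu$-invariant. At a supersingular prime we get $\nu^\m_f(p)<\frac{p-1}{2}$. Since $\nu^\m_f(p)/p$ tends to $\frac12$ by (\ref{HY}), the congruence (\ref{congr}) forces $\nu^\m_f(p)=\frac{p-3}{2}$.

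Hence $-\frac32$ is recovered if and only if $Y$ has infinitely many supersingular primes. For $K=\Q$ this holds by a theorem of Elkies \cite{Elkies}. However, if $Y$ has no complex multiplication these primes have density zero (see \cite{Serre}), so the root is not recovered along any arithmetic progression. Thus Theorem \ref{TheoremB} does not extend to reducible curves.
\end{example}

\begin{example}\label{surface}\rm
Consider the surface singularity $\Phi=g(x,y)+z^2$, with $g$ as in Example \ref{67}. Adding a square shifts the roots of $b(s)/(s+1)$ by $-\frac12$ (cf. \cite{Saito}), so $-\frac5{14}-\frac12=-\frac67$ is a root of $b_\Phi$. We claim that it is not recovered.

The jumping numbers of $\Phi$ in $(0,1)$ are the numbers $\frac i7+\frac j6+\frac k2<1$ with $i,j,k\geq1$ (cf. \cite{Howald}), namely $\frac{17}{21}$, $\frac{20}{21}$ and $\frac{41}{42}$. So there is a rational $\varepsilon>0$ such that
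\[\textstyle\J(\Phi^{\lambda-\varepsilon})=\J(\Phi^{\lambda+\varepsilon})\quad\mbox{for every }\lambda\in\{\frac17,\ldots,\frac67\}.\]
If $p>7$, $0\leq r<p$ and $r\equiv-\frac67\pmod p$, then $r=\lambda p-\frac67$ for one of these values of $\lambda$. For large $p$, both $\frac rp$ and $\frac{r+1}{p}$ lie in $(\lambda-\varepsilon,\lambda+\varepsilon)$, and (\ref{HY}) gives $I_r=I_{r+1}$. Therefore Theorem \ref{TheoremA} does not extend to three variables, even for roots in $(-1,0)$ of isolated singularities.
\end{example}

\end{document}
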